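\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\BN}{\mathbb{N}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{A short proof of uniform independence in linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breuillard and Gelander proved that if a finitely generated linear group is not virtually solvable, then every generating set has two words of uniformly bounded length which freely generate a free group. We give a short self-contained proof, valid in all characteristics. A sequence of would-be counterexamples is reduced modulo the maximal ideal of a valuation ring, and the estimates needed for ping-pong then become statements about ranks of matrices.
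\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Following \cite{BG}, call two elements of a group \emph{independent} when they form a basis of a free subgroup of rank two. Tits \cite{Tits} showed that a finitely generated linear group, over any field, contains such a pair unless it is virtually solvable. Breuillard and Gelander showed that the pair can be found at a bounded distance from the identity, whatever the generating set. Our purpose is to give a short proof of their theorem. We write $\Sigma^m$ for the set of products of $m$ elements of $\Sigma$.

\begin{thm}[\cite{BG}]\label{thm:main}
For every finitely generated linear group $\Gamma$ which is not virtually solvable, there exists $m=m(\Gamma)$ such that $\Sigma^m$ contains an independent pair whenever $\Sigma$ is a symmetric generating set of $\Gamma$ with $1\in\Sigma$.
\end{thm}

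Call a subgroup of $\SL_d(K)$ \emph{admissible} if it is Zariski connected and spans the matrix algebra $M_d(K)$. We will deduce Theorem \ref{thm:main} from the following statement, whose arithmetic hypotheses concern traces only.

\begin{thm}\label{thm:traces}
Let $K$ be an algebraically closed field, $R$ a subring, and $|\cdot|_1,\dots,|\cdot|_s$ absolute values on $K$, not necessarily distinct, such that
\begin{equation}\label{eq:product}
 |x|_1\cdots|x|_s\geq 1\quad\text{for all } x\in R\setminus\{0\}.
\end{equation}
Given $d\geq2$ and $\ell\geq1$, there is an integer $m$ for which the following holds. Let $\Sigma\ni1$ be a finite symmetric subset of $\SL_d(K)$ generating an admissible group whose traces lie in $R$. If $|\tr g|_j\geq d^2$ for some $g\in\Sigma^\ell$ and some $j$, then $\Sigma^m$ contains an independent pair.
\end{thm}

The proof in \cite{BG} begins by specializing to an $S$--arithmetic group. It then conjugates $\Sigma$ into a good position, using a comparison between norms and eigenvalues and a quantitative Kazhdan--Margulis theorem. Finally it builds ping-pong players in an exterior power through a chain of metric estimates. Breuillard \cite{Br1} later proved the stronger result that $m$ depends only on the size of the matrices. His argument uses Arakelov heights and his height gap theorem \cite{Br2}, of which Chen, Hurtado and Lee \cite{CHL} gave a shorter proof. Becker and Breuillard \cite{BB} recently obtained uniform spectral gaps from the height gap theorem by a variant of ping-pong which does not produce free subgroups.

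The proof below needs none of these tools, nor the Tits alternative itself. It rests on textbook algebra, the product formula and an ultrafilter. It gives no explicit value of $m$, and it does not recover Breuillard's stronger result.

Section \ref{sec:prelim} contains four lemmas of linear algebra. In Section \ref{sec:reduction} we deduce Theorem \ref{thm:main} from Theorem \ref{thm:traces}. Noether normalization takes the place of specialization there.

In Section \ref{sec:limit} we consider a sequence $\Sigma_n$ of counterexamples to Theorem \ref{thm:traces}, and let $H_n$ be the largest size of a trace on $\Sigma_n^n$. Sequences bounded by a power of $H_n$ form a valuation ring $\OO$ in an ultrapower of $K$. By (\ref{eq:product}), the traces of words of bounded length lie in a \emph{subfield} of $\OO$. It follows at once that these words can be conjugated into $\SL_d(\OO)$ and remain admissible over the residue field. This observation replaces the arguments about good position in \cite{BG} and \cite{Br1}.

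In Section \ref{sec:players} we rescale longer words and reduce them to the residue field, where some of them become singular matrices. We construct the players from one of \emph{minimal rank}. A non-zero product involving such a matrix has the same rank, so ping-pong only requires that twelve products of two matrices be non-zero. No eigenvectors, exterior powers or proximal representations are needed.

Several ideas are borrowed. Using the product formula to keep non-zero quantities away from zero is a guiding idea of \cite{BG}, and the four steps of Section \ref{sec:players} follow the pattern of \cite{Tits} and \cite{BG}. Lemma \ref{lem:escape} is a form of the escape lemma of Eskin, Mozes and Oh \cite{EMO}. It is proved by linearization, as in \cite{BB}, and was related to ultralimits in \cite{BGT}. Lemma \ref{lem:trace} is the classical trace argument of Burnside (see \cite{Bass}). Limits of minimal rank are familiar from the work of Goldsheid--Margulis \cite{GM} and Abels--Margulis--Soifer \cite{AMS}. Our residue field is a version of Robinson's asymptotic field (see \cite{KT}), and the study of degenerating representations through valuations goes back to Morgan and Shalen \cite{MS}.

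\section{Some linear algebra}\label{sec:prelim}

In this section $K$ is a field, $\Gamma$ is a subgroup of $\SL_d(K)$, and $\Sigma$ is a symmetric generating set of $\Gamma$ which contains $1$ and may be infinite. Polynomials are always polynomials in the $d^2$ matrix entries.

\subsection{Admissible groups}
Recall that $\Gamma$ is Zariski connected exactly when it is irreducible as a topological space: if a product of two polynomials vanishes on $\Gamma$, then so does one of the factors. Equivalently, finitely many non-empty open subsets of $\Gamma$ always meet. An admissible group is infinite when $d\geq2$, since a finite connected group is trivial.

Admissibility is invariant under conjugation. It is also independent of the field: if $F\subset K$ is a subfield and $\Gamma\leq\SL_d(F)$, then $\Gamma$ is admissible over $F$ if and only if it is admissible over $K$. For the spanning condition this is clear. For connectedness, expand the coefficients of a polynomial in a basis of $K$ over $F$ to see that the two Zariski topologies on $\Gamma$ agree.

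\begin{lem}\label{lem:generic}
Let $\Gamma$ be admissible and let $\mathcal{X}\subset M_d(K)$ be a finite set of non-zero matrices. Then some $g\in\Gamma$ satisfies $XgY\neq0$ and $Xg^{-1}Y\neq0$ for all $X,Y\in\mathcal{X}$.
\end{lem}

\begin{proof}
Each condition defines an open subset of $\Gamma$. This subset is non-empty because $XM_d(K)Y\neq0$ and $\Gamma$ spans $M_d(K)$.
\end{proof}

\subsection{What can be read from short words}

\begin{lem}\label{lem:escape}
For each $D$ there is $N=N(d,D)$ such that every polynomial of degree at most $D$ which vanishes on $\Sigma^N$ vanishes on $\Gamma$. One can take $N(d,1)=d^2$. In particular, $\Sigma^{d^2}$ and $\Gamma$ have the same linear span.
\end{lem}

\begin{proof}
Let $I_j$ be the space of polynomials of degree at most $D$ vanishing on $\Sigma^j$, where $\Sigma^0=\{1\}$, and put $N=\dim I_0$. A polynomial $\varphi$ belongs to $I_{j+1}$ if and only if $X\mapsto\varphi(\sigma X)$ belongs to $I_j$ for every $\sigma\in\Sigma$. Hence $I_j=I_{j+1}$ implies $I_{j+1}=I_{j+2}$, and the decreasing sequence $(I_j)$ is constant from $j=N$ on.
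\end{proof}

\begin{lem}\label{lem:trace}
Suppose that $\Gamma$ spans $M_d(K)$.
\begin{enumerate}
\item If the traces of the elements of $\Sigma^{2d^2+1}$ lie in an algebraically closed subfield $F$ of $K$, then $\Gamma$ is conjugate under $\GL_d(K)$ to a subgroup of $\SL_d(F)$.
\item If $\Gamma$ is infinite, $B\in\BN$ and $\ell=B^{d^2}+d^2$, then the trace takes more than $B$ values on $\Sigma^\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a basis $b_1,\dots,b_{d^2}$ of $M_d(K)$ in $\Sigma^{d^2}$. The trace form is non-degenerate, so a matrix $X$ is determined by the numbers $\tr(Xb_i)$.

(1) Let $A=\bigoplus Fb_i$. The Gram matrix $(\tr(b_ib_j))$ is invertible and has entries in $F$, so $X\in A$ as soon as all $\tr(Xb_i)$ lie in $F$. Thus $A$ contains $1$ and every $\sigma b_j$ with $\sigma\in\Sigma$. It follows that $\Sigma A\subset A$, hence that $\Gamma\subset A$, and hence that $A$ is an $F$--algebra. It is simple, because $A\otimes_FK=M_d(K)$. By Wedderburn's theorem $A\cong M_d(F)$. This isomorphism extends to a $K$--automorphism of $M_d(K)$, which is inner by the Skolem--Noether theorem.

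(2) Otherwise $\Sigma^{\ell-d^2}$ has at most $B^{d^2}=\ell-d^2$ elements. But in an infinite group $|\Sigma^j|>j$ for all $j$.
\end{proof}

\subsection{A criterion for independence}
Let $|\cdot|$ be an absolute value on $K$. For a vector or a matrix, let $\|\cdot\|$ be the sum of the absolute values of the entries, so that $\|Mu\|\leq\|M\|\,\|u\|$. Given $g,h\in\SL_d(K)$, we treat $g,g^{-1},h,h^{-1}$ as four distinct \emph{letters}. A pair of letters $(t',t)$ is \emph{reduced} if $t'$ is not the letter inverse to $t$.

\begin{lem}[Ping-pong]\label{lem:pingpong}
Let $0<\delta\leq1$. Suppose that each letter can be written as $t=\kappa_tP_t$, where $\kappa_t$ is a scalar with $|\kappa_t|\geq2/\delta$ and the matrix $P_t$ has an entry equal to $1$. Suppose also that for each reduced pair $(t',t)$ there are matrices $M,Z$ with
\[
 P_t=MP_{t'}P_t+Z,\qquad \|M\|\leq\frac1{2\delta},\qquad\|Z\|\leq\frac\delta2 .
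\]
Then $g$ and $h$ are independent.
\end{lem}

\begin{proof}
Let $U_t=\{u\in K^d\setminus\{0\}:\|P_tu\|\geq\delta\|u\|\}$. This set contains a standard basis vector. If $u\in U_t$, then $\|tu\|\geq2\|u\|$. If moreover $(t',t)$ is reduced, then
\[
 \|P_tu\|\leq\frac1{2\delta}\|P_{t'}P_tu\|+\frac\delta2\|u\|
 \leq\frac1{2\delta}\|P_{t'}P_tu\|+\frac12\|P_tu\|.
\]
Thus $\|P_{t'}P_tu\|\geq\delta\|P_tu\|$, that is, $tu\in U_{t'}$. By induction, a non-empty reduced word $t_i\cdots t_1$ multiplies the norm of each vector of $U_{t_1}$ by at least $2^i$, and so is not the identity.
\end{proof}

\section{Reduction to a statement about traces}\label{sec:reduction}

In this section we assume Theorem \ref{thm:traces} and prove Theorem \ref{thm:main}. We begin with global fields.

\begin{cor}\label{cor:global}
Let $\OO_\BK(S)$ be the ring of $S$--integers of a global field $\BK$, where $S$ is a finite non-empty set of places including the Archimedean ones, and let $d\geq2$. There is $m=m(d,\BK,S)$ such that $\Sigma^m$ contains an independent pair for every finite symmetric set $\Sigma\ni1$ generating an admissible subgroup of $\SL_d(\OO_\BK(S))$.
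\end{cor}

\begin{proof}
The product formula states that $\prod_v|x|_v^{n_v}=1$ for $x\in\BK^\times$, with suitable absolute values $|\cdot|_v$ and positive integers $n_v$. List each $|\cdot|_v$ with $v\in S$ exactly $n_v$ times, and extend it to $K=\overline{\BK}$. Then (\ref{eq:product}) holds for $R=\OO_\BK(S)$. Since $R$ is a discrete subgroup of $\prod_{v\in S}\BK_v$, only a finite number $B$ of its elements satisfy $|x|_v<d^2$ for all $v\in S$. By Lemma \ref{lem:trace}(2), Theorem \ref{thm:traces} applies with $\ell=B^{d^2}+d^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may suppose that the ground field $K$ is algebraically closed. We may also restrict attention to finite $\Sigma$, since every generating set of $\Gamma$ contains a finite one.

Let $\BG$ be the identity component of the Zariski closure of $\Gamma$. Then $\Gamma_0=\Gamma\cap\BG$ has finite index $i$ in $\Gamma$ and is dense in $\BG$. Since $\BG$ is not solvable, its quotient by its radical is a non-trivial connected semisimple group. This quotient has an irreducible representation of dimension $d\geq2$, and it has no non-trivial characters. We obtain an irreducible representation $\rho:\BG\to\SL_d$. By Burnside's theorem an irreducible subgroup of $\GL_d(K)$ spans $M_d(K)$, so $\rho(\Gamma_0)$ is admissible.

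Every coset of $\Gamma_0$ meets $\Sigma^{i-1}$, so by Schreier's lemma $\Sigma^{2i-1}\cap\Gamma_0$ generates $\Gamma_0$. Moreover, two elements with independent images are independent. It therefore suffices to prove the theorem for $\rho(\Gamma_0)$, and we assume from now on that $\Gamma\leq\SL_d(K)$ is admissible, with $d\geq2$. Let $k_0$ be the prime field and $\overline{k_0}$ its algebraic closure in $K$.

\medskip\noindent
\emph{Case 1: $\Gamma$ is conjugate into $\SL_d(\overline{k_0})$.} Since $\Gamma$ is finitely generated and infinite, $k_0=\BQ$ and a conjugate of $\Gamma$ lies in $\SL_d(\OO_\BK(S))$ for some number field $\BK$ and some finite $S$. Corollary \ref{cor:global} applies.

\medskip\noindent
\emph{Case 2: $\Gamma$ is not conjugate into $\SL_d(\overline{k_0})$.} By Lemma \ref{lem:trace}(1), for every $\Sigma$ some element of $\Sigma^{2d^2+1}$ has a trace which is transcendental over $k_0$. Let $R$ be the $k_0$--algebra generated by the entries of the elements of $\Gamma$. It is finitely generated, so by Noether normalization it is a finite module over a polynomial subring $R_0=k_0[y_1,\dots,y_q]$. Let $E_0\subset E$ be the fraction fields of $R_0\subset R$, put $s=[E:E_0]$, and replace $K$ by the algebraic closure of $E$.

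The formula $|p|=d^{2s\deg p}$, for $0\neq p\in R_0$, defines an ultrametric absolute value on $E_0$, which we extend to $K$. Let $\tau_1,\dots,\tau_s$ be the $E_0$--embeddings of $E$ in $K$, each repeated according to the inseparable degree. Extend them to automorphisms of $K$ and put $|x|_j=|\tau_jx|$.

For $x\in R$, the polynomial $\prod_j(T-\tau_jx)$ is the characteristic polynomial of multiplication by $x$ on $E$ over $E_0$. Its coefficients are in $E_0$ and are integral over $R_0$, so they belong to $R_0$. If $x\neq0$, the constant term is a non-zero element of $R_0$, which gives (\ref{eq:product}). If $x$ is transcendental over $k_0$, some coefficient lies outside $k_0$ and so has absolute value at least $d^{2s}$. By the ultrametric inequality, this forces $|x|_j\geq d^2$ for some $j$. Thus Theorem \ref{thm:traces} applies with $\ell=2d^2+1$.
\end{proof}

\section{Bounded traces versus bounded entries}\label{sec:limit}

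The rest of the paper proves Theorem \ref{thm:traces}. Suppose that it fails. Then for each $n\geq\ell$ there is a set $\Sigma_n$ satisfying its hypotheses such that
\begin{equation}\label{eq:bad}
 \Sigma_n^{n^3}\text{ contains no independent pair.}
\end{equation}
Put $\Gamma_n=\langle\Sigma_n\rangle$ and
\[
 H_n=\max\{|\tr g|_j:\ g\in\Sigma_n^n,\ 1\leq j\leq s\}\ \geq\ d^2 .
\]
Fix a non-principal ultrafilter on $\BN$, to which the words ``almost all'' will refer. There is one index $j$ at which the maximum is attained for almost all $n$, and we write $|\cdot|$ for $|\cdot|_j$.

\subsection{Two limit groups}
Let $L$ be the ultrapower of $K$. Its elements are the sequences $x=(x_n)$ in $K$, two sequences being identified when they agree for almost all $n$. It is an algebraically closed field. Matrices and polynomials over $L$ are represented in the same way by sequences of matrices and of polynomials of bounded degree. Consider the subgroups $\Delta\leq\Lambda\leq\SL_d(L)$ given by
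\begin{align*}
 \Delta&=\{(g_n):\text{ for some }C\in\BN,\ g_n\in\Sigma_n^{C}\text{ for almost all }n\},\\
 \Lambda&=\{(g_n):\text{ for some }C\in\BN,\ g_n\in\Sigma_n^{Cn^2}\text{ for almost all }n\}.
\end{align*}

\begin{lem}\label{lem:limit}
The group $\Delta$ is admissible.
\end{lem}

\begin{proof}
By Lemma \ref{lem:escape}, each $\Sigma_n^{d^2}$ contains a basis of $M_d(K)$. These bases define a basis of $M_d(L)$ contained in $\Delta$.

Let $\varphi,\psi$ be polynomials over $L$ whose product vanishes on $\Delta$, and put $N=N(d,D)$, where $D$ bounds the degrees of the $\varphi_n\psi_n$. For almost all $n$, the polynomial $\varphi_n\psi_n$ vanishes on $\Sigma_n^N$, since otherwise we could assemble a point of $\Delta$ at which $\varphi\psi\neq0$. By Lemma \ref{lem:escape} it vanishes on $\Gamma_n$, and therefore so does $\varphi_n$ or $\psi_n$. The same alternative holds for almost all $n$, so $\varphi$ or $\psi$ vanishes on $\Delta$.
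\end{proof}

\subsection{A valuation ring}
Set
\begin{align*}
 \OO&=\{x\in L:\text{ for some }C\in\BN,\ |x_n|\leq H_n^{C}\text{ for almost all }n\},\\
 \mm&=\{x\in L:\text{ for every }C\in\BN,\ |x_n|\leq H_n^{-C}\text{ for almost all }n\}.
\end{align*}
Since $H_n\geq2$, the set $\OO$ is a ring. It contains $x$ or $x^{-1}$ for each $x\in L^\times$, so it is a valuation ring of $L$. In particular it is integrally closed in $L$. Its maximal ideal is $\mm$. Let $k=\OO/\mm$, and denote reduction modulo $\mm$ by a bar.

\begin{prop}\label{prop:position}
After replacing each $\Sigma_n$ by a conjugate, the following hold.
\begin{enumerate}
\item The group $\Delta$ lies in $\SL_d(\OO)$, and its reduction $\bar\Delta\leq\SL_d(k)$ is admissible.
\item The group $\Lambda$ does not lie in $\SL_d(\OO)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $R'$ be the set of $x\in L$ such that, for some $C$ and almost all $n$, we have $x_n\in R$ and $\max_j|x_n|_j\leq H_n^C$. This is a subring of $\OO$, and by the definition of $H_n$ it contains the traces of all elements of $\Delta$. If $x\in R'$ is non-zero, then (\ref{eq:product}) gives
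\[
 |x_n|\geq H_n^{-C(s-1)}\quad\text{for almost all }n,
\]
so $x^{-1}\in\OO$. Hence $\OO$ contains the fraction field of $R'$. Being integrally closed, $\OO$ also contains the algebraic closure $F$ of this field in $L$.

By Lemma \ref{lem:limit} and Lemma \ref{lem:trace}(1), applied with all of $\Delta$ as generating set, some $\gamma=(\gamma_n)\in\GL_d(L)$ conjugates $\Delta$ into $\SL_d(F)$. Replace $\Sigma_n$ by $\gamma_n\Sigma_n\gamma_n^{-1}$, which affects neither the traces nor (\ref{eq:bad}). Now $\Delta\leq\SL_d(F)\leq\SL_d(\OO)$. Since $F$ is a field, reduction embeds it in $k$. As admissibility is independent of the field, it passes from $L$ to $F$ and from $F$ to $k$.

(2) For almost all $n$ there is $a_n\in\Sigma_n^n$ with $|\tr a_n|=H_n$. It has an eigenvalue $\lambda_n$ with $|\lambda_n|\geq H_n/d\geq H_n^{1/2}$. The element $(a_n^n)$ of $\Lambda$ then has the eigenvalue $(\lambda_n^n)$, which is not in $\OO$. But the eigenvalues of a matrix over $\OO$ are integral over $\OO$, and so belong to $\OO$.
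\end{proof}

\section{Ping-pong players of minimal rank}\label{sec:players}

For $g\in\SL_d(L)$, choose an entry $\kappa_g$ of $g$ which has the largest absolute value for almost all $n$, and write $g=\kappa_gP_g$. Then $P_g\in M_d(\OO)$ has an entry equal to $1$. Put
\[
 [g]=\overline{P_g}\in M_d(k)\setminus\{0\},
\]
and write $\sim$ for equality up to a factor in $k^\times$. We need two properties.

\begin{itemize}
\item[(i)] If $[g_1]\cdots[g_i]\neq0$, then $[g_1\cdots g_i]\sim[g_1]\cdots[g_i]$. Indeed, $P_{g_1}\cdots P_{g_i}$ and $P_{g_1\cdots g_i}$ are proportional matrices over $\OO$, each with a unit entry, so their ratio is a unit.
\item[(ii)] The matrix $[g]$ is singular if and only if $\kappa_g\notin\OO$, that is, if and only if $g\notin\SL_d(\OO)$. This follows from $\det P_g=\kappa_g^{-d}$. For $g\in\SL_d(\OO)$ we have $[g]\sim\bar g$.
\end{itemize}

\subsection{Step 1: a contracting element}
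Let $r\geq1$ be the smallest rank of $[g]$ for $g\in\Lambda$. By (ii) and Proposition \ref{prop:position}(2), we have $r<d$.

\begin{defn}
An element $g\in\Lambda$ is \emph{contracting} if $[g]$ has rank $r$.
\end{defn}

\begin{lem}\label{lem:rank}
Let $g_1,\dots,g_i\in\Lambda$, at least one of them contracting. If $[g_1]\cdots[g_i]\neq0$, then this matrix has rank $r$, and $g_1\cdots g_i$ is contracting.
\end{lem}

\begin{proof}
The rank is at most $r$ because one factor has rank $r$. It is at least $r$ by (i) and the minimality of $r$.
\end{proof}

Fix a contracting element $x$. In each of the next three steps we choose an element of $\Delta$ by applying Lemma \ref{lem:generic} to the admissible group $\bar\Delta$.

\subsection{Step 2: a contracting element with contracting inverse}
Choose $b\in\Delta$ such that $[x]\,\bar b^{\pm1}[x^{-1}]\neq0$ for both signs, and put $y=xbx^{-1}$. By Lemma \ref{lem:rank}, both $y$ and $y^{-1}$ are contracting.

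\subsection{Step 3: the first player}
Choose $c\in\Delta$ such that $[y]\,\bar c\,[y]\neq0$ and $[y^{-1}]\,\bar c^{-1}[y^{-1}]\neq0$, and put $g=yc$. Then $[g]\sim[y]\bar c$ and $[g^{-1}]\sim\bar c^{-1}[y^{-1}]$. Hence $g$ and $g^{-1}$ are contracting, and
\[
 [g]^2\neq0,\qquad[g^{-1}]^2\neq0 .
\]

\subsection{Step 4: the second player}
Choose $e\in\Delta$ such that $X\bar e^{\pm1}Y\neq0$ for both signs and all $X,Y\in\{[g],[g^{-1}]\}$, and put $h=ege^{-1}$. Then $[h^{\pm1}]\sim\bar e\,[g^{\pm1}]\,\bar e^{-1}$. So the four letters $g^{\pm1},h^{\pm1}$ are contracting, and
\[
 [t'][t]\neq0\quad\text{for each of the twelve reduced pairs }(t',t).
\]
This follows from Step 3 when $t'=t$, and from the choice of $e$ otherwise.

\begin{proof}[End of the proof of Theorem \ref{thm:traces}]
Let $(t',t)$ be a reduced pair. By Lemma \ref{lem:rank}, the matrices $[t'][t]$ and $[t]$ have the same rank, hence the same kernel. Therefore $[t]=\bar M[t'][t]$ for some $M\in M_d(\OO)$. In other words,
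\[
 P_t=MP_{t'}P_t+Z,\qquad\text{with } M\in M_d(\OO),\ Z\in M_d(\mm).
\]
Choose $C\in\BN$ so that the twelve matrices $M$ satisfy $\|M_n\|\leq H_n^C/2$ for almost all $n$, and put $\delta_n=H_n^{-C}$. The entries of each $Z$ are in $\mm$, so $\|Z_n\|\leq\delta_n/2$ for almost all $n$. Since $r<d$, property (ii) gives $\kappa_t\notin\OO$ for each letter $t$, so $|(\kappa_t)_n|\geq2/\delta_n$ for almost all $n$.

These are finitely many conditions. Hence, for almost all $n$, Lemma \ref{lem:pingpong} applies with $\delta=\delta_n$ and shows that $g_n$ and $h_n$ are independent. But $g,h\in\Lambda$, so $g_n,h_n\in\Sigma_n^{n^3}$ for almost all $n$. This contradicts (\ref{eq:bad}).
\end{proof}

\begin{rem}
Theorem \ref{thm:traces} and Corollary \ref{cor:global} also hold for infinite $\Sigma$. Finiteness was used only to define $H_n$. If $\Sigma_n$ is infinite, keep $\Gamma_n$ and replace $\Sigma_n$ by a finite symmetric subset containing $1$, chosen so that $\Sigma_n^\ell$ still contains an element of large trace and every polynomial of degree at most $n$ vanishing on $\langle\Sigma_n\rangle$ vanishes on $\Gamma_n$. This is possible because the polynomials of degree at most $n$ form a finite-dimensional space. The admissibility of $\Gamma_n$ enters only in Lemma \ref{lem:limit}, whose proof involves polynomials of bounded degree and so remains valid. We thus recover in full the $S$--arithmetic statement, with constant $m(d,\BK,S)$, which is Theorem 1.2 in the 2006 arXiv version of \cite{BG}.
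\end{rem}

\end{document}
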